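\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xw}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}

\title{Bilinear Equations and Circle Webs on Darboux Cyclides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pottmann, Shi and Skopenkov determined which triples of circle families on a
Darboux cyclide form a hexagonal web. We give a short, self-contained proof of
their full classification. When two suitable families serve as coordinate
curves, the circles of the third have bilinear equations, and the triple is a
web exactly when these equations lie in a pencil. This one criterion replaces
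the theorems of Graf--Sauer and Wunderlich. It yields all five types of webs as
well as the excluded case, on smooth and singular cyclides alike.
\end{abstract}

\section{Introduction}

Circular arcs are convenient building elements for curved architectural
structures (see \citealp{bo}). To triangulate a surface by three families of
circles, however, the families have to fit together like the three directions
of a regular triangular grid. They are then said to form a \emph{hexagonal web},
or \emph{$3$-web}. Darboux cyclides carry as many as six circle families, and so
one asks which triples have this property.

\citet[Theorem~17]{pss} found the complete answer. The purpose of this paper is
to prove their theorem (Theorem~\ref{thm-main} below) in a simpler way. We use
only basic algebra and calculus and the elementary projective geometry of conics
and quadrics. No theorem on webs or on cyclides is assumed.

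\subsection{Previous work}

The description of the circles on a cyclide by the cones in a pencil of quadrics
is classical; see \citet{coolidge}. We follow its presentation by \citet{pss},
from whom we also take the terminology, the idea of projecting from a cone
vertex, and a signature argument used in counting the families.

Their proof of the classification goes through the types of webs in turn. Two
types are reduced to the theorem of \citet{wunderlich} on circles doubly tangent
to a bicircular quartic, two to the theorem of \citet{graf} on webs of straight
lines, and one to the symmetry of a torus. The excluded case requires the
converse direction of the Graf--Sauer theorem.

The closest later work is that of \citet[Theorems~3 and~4]{lubbes-webs}. Working
with N\'eron--Severi lattices, he shows that three families of rational curves of
minimal degree on a real surface form a $3$-web if their pairwise intersection
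numbers equal one. He also uses two such families to parametrize the surface.
Case~1 of our proof is an elementary counterpart of this result for cyclides.
His condition is only sufficient, and it does not decide the triples containing
two nonspecial paired families. For smooth complex quartic del Pezzo surfaces,
the hexagonal subwebs of the web of conics are studied by \citet{pirio}.

Our criterion combines two old ideas. It is known from nomography
\citep{ocagne} that an equation which is linear in each of three variables can
be brought to additive form. The relation between $3$-webs and one-parameter
groups belongs to the foundations of web geometry \citep{blaschke}.

\medskip\noindent
\textbf{Overview.} Section~\ref{sec:circles} derives the facts on circle families
that we need. Section~\ref{sec:webs} contains the criterion and the proof of the
classification. Section~\ref{sec:open} points to related questions.

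\section{Cyclides and the parameters of their circles}\label{sec:circles}

We pass to a pencil of quadrics in Section~\ref{ssec:pencil} and attach a
parameter to each circle family in Section~\ref{ssec:families}. In
Section~\ref{ssec:coordinates} these parameters become coordinates on the surface.

A \emph{Darboux cyclide} $D$ is the zero set of a real polynomial
\[
F(\xw)=\lambda|\xw|^4+|\xw|^2L(\xw)+R(\xw),\qquad \xw=(x,y,z),
\]
where $L$ is a linear form and $\deg R\le2$. Throughout, $D$ is
\emph{irreducible}, i.e., $F$ is not a product of nonconstant complex
polynomials, and \emph{nontrivial}, i.e., $F$ is not a linear combination of
$1,x,y,z,|\xw|^2$. Straight lines count as circles.

\subsection{The pencil of quadrics of a cyclide}\label{ssec:pencil}

The inverse stereographic projection $X(\xw)=(2x,2y,2z,|\xw|^2-1,|\xw|^2+1)$
identifies $\R^3\cup\{\infty\}$ with the sphere
\[
\Sigma:\quad J(X)=X_1^2+X_2^2+X_3^2+X_4^2-X_5^2=0
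\]
in real projective $4$-space. Circles become the plane sections of $\Sigma$ with
more than one point, and M\"obius transformations become the projective maps
preserving $\Sigma$. Note that $\Sigma$ contains no straight line.

The functions $1,x,y,z,|\xw|^2$ form a basis of the linear forms in $X$. Hence
$F(\xw)=A(X(\xw))$ for a quadratic form $A$, and we identify $D$ with
$\{J=A=0\}$. None of the forms
\[
Q_t=A-tJ,\qquad t\in\R,
\]
is a product of two complex linear forms, since $D$ would then be reducible or
trivial. Thus every $Q_t$ has rank at least $3$.

We use the same letter for a form and its matrix. If $t$ is a root of the quintic
$\det(A-tJ)$, then $Q_t$ is called a \emph{cone}, and the points of its kernel are
its \emph{vertices}. The kernels are the eigenspaces of the $J$-symmetric operator
$J^{-1}A$. Therefore \emph{the kernels of different cones are linearly independent
and pairwise $J$-orthogonal}. A point of $D$ is \emph{regular} if it is not a
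vertex. There $\dd A$ and $\dd J$ are independent, so $D$ is a smooth surface. The
vertices of a cone form a point or a line, so all but finitely many points of $D$
are regular.

\subsection{Single and paired families}\label{ssec:families}

Let $P$ be the plane of a circle on $D$. On $P$ the form $A$ vanishes along the
conic $J=0$, so it equals $tJ$ for a unique $t$. Thus $Q_t$ vanishes on $P$.
If $P$ is given by linear equations $a=c=0$, this means that
\[
Q_t=ad-bc=\det M,\qquad M=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
for some linear forms $b,d$. In particular, $Q_t$ is a cone. The entries of $M$
span a space of dimension $3$ or $4$. In either case this dimension is the rank
of $Q_t$, so the vertices are the points where $M=0$. The cone contains the planes
\begin{equation}\label{planes}
P(u):\quad a-ub=c-ud=0,\qquad u\in\R\cup\{\infty\},
\end{equation}
where $P(\infty)$ is $b=d=0$. The two equations are independent, because
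$Q_t=(a-ub)d-(c-ud)b$ does not factor. Each point of the cone other than a vertex
lies on exactly one of these planes, namely the one with \emph{parameter}
$u=a/b=c/d$. The circles among the sections $P(u)\cap\Sigma$ form a
\emph{family}. There are two possibilities.
\begin{enumerate}
\item The rank is $3$. The cone joins a conic to a line of vertices, and
\eqref{planes} lists all its planes. The family is called \emph{single}.
\item The rank is $4$, and thus the signature is $(2,2)$. The cone joins a doubly
ruled quadric to its only vertex $V$. Its remaining planes are $a-vc=b-vd=0$;
they arise from the transpose of $M$ and give a second family. The two families
are called \emph{paired}. They are \emph{special} if $V\in\Sigma$.
\end{enumerate}
So every circle on $D$ belongs to exactly one family, and distinct families come
from the same cone only if they are paired. We may multiply $M$ on the left by a
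constant invertible matrix, since this only rescales $\det M$ and changes no
plane $P(u)$. Exchanging the columns of $M$ replaces $u$ by $1/u$.

\subsection{Parameters as coordinates}\label{ssec:coordinates}

A \emph{projective parameter} on a conic is obtained by projecting the conic from
one of its points. It is a diffeomorphism onto $\R\cup\{\infty\}$, and any two
such parameters are fractional-linear functions of each other.

\begin{prop}\label{prop-cones}
\textup{(a)} Two planes on different cones have exactly one common point.

\textup{(b)} The parameter of a family is a projective parameter on every circle
coming from another cone.
\end{prop}

\begin{proof}
(a) Two planes in $4$-space meet in a nonempty subspace. Since
$Q_t-Q_s=(s-t)J$, this subspace lies in $\Sigma$, so it is a point.

(b) Let the family come from $Q_t=ad-bc$ and the circle $k$ from $Q_s$. On the
plane of $k$ we have $ad-bc=(s-t)J$, which is a nondegenerate form. Hence $M$
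vanishes at no point of this plane, and $a,b$ are independent on it. The point
$a=b=0$ lies on $k$, and $u=a/b$ is the projection from this point.
\end{proof}

Given three distinct families, call a regular point a \emph{crossing point} if it
lies on a circle of each family and these circles are pairwise transversal there.
\emph{Crossing points are dense among the regular points.} Indeed, choose a vertex
$V$ of each cone, and let $O$ be a regular point outside their polar hyperplanes
with respect to $\Sigma$. A plane of a cone through $O$ contains the secant $OV$
of $\Sigma$, so it cuts out a circle. No two of these circles have a common
tangent at $O$, because their planes meet only in $O$ or, for paired families, in
the secant $OV$. Finally, no hyperplane $H$ contains an open piece of the regular
part of $D$. Otherwise $A$ would vanish on an open piece of the $2$-sphere
$H\cap\Sigma$, so some $Q_t$ would vanish on $H$ and factor.

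Let $u,v,w$ be the three parameters, chosen to be finite at a crossing point $O$.
The three families involve at least two cones, so $\dd u,\dd v,\dd w$ are nonzero
at $O$ by Proposition~\ref{prop-cones}(b). By transversality they are pairwise
independent. Thus \emph{$u,v$ are local coordinates on $D$, and the third family
consists of the level curves of a smooth function $w(u,v)$ with $w_uw_v\ne0$.}

\section{Webs from bilinear equations}\label{sec:webs}

This section first establishes a criterion for webs in the $(u,v)$-plane and then
applies it to cyclides.

Three families of curves form a \emph{$3$-web} near a point if, in suitable local
coordinates $\varphi,\psi$, they are the level curves of $\varphi$, $\psi$ and
$\varphi+\psi$. By a \emph{bilinear} polynomial we mean a linear combination of
$1,u,v,uv$, which we write as
\[
(\gamma u+\delta)v-(\alpha u+\beta).
\]
If it is nonzero and $\alpha\delta=\beta\gamma$, its zero set consists of at most
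two lines parallel to the axes. If $\alpha\delta\ne\beta\gamma$, its zero set is
the graph of the fractional-linear map with matrix
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$,
and any arc of this graph determines the polynomial up to a factor. We say that
polynomials \emph{lie in a pencil} if they lie in a two-dimensional vector space.

\begin{lem}\label{lem-pencil}
Let $w(u,v)$ be smooth near a point $O$, with $w_uw_v\ne0$, and let each level
curve of $w$ satisfy a nonzero bilinear equation. The level curves of $u,v,w$ form
a $3$-web near $O$ if and only if these equations, for the curves sufficiently
close to $O$, lie in a pencil.
\end{lem}

\begin{proof}
Take $O=(0,0)$. Since $w_uw_v\ne0$, the level curves of $w$ are graphs of
fractional-linear maps.

Suppose that the equations lie in a pencil. It is spanned by the equations $p$ and
$q$ of the curves through $O$ and through a nearby point $(0,\varepsilon)$. Then
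$q(O)\ne0$, the function $f=p/q$ is constant on the level curves of $w$, and
$f_uf_v\ne0$ at $O$. As $p_{uu}=q_{uu}=0$, the polynomial $\eta=p_uq-pq_u$ depends
on $v$ alone. Likewise $\xi=p_vq-pq_v$ depends on $u$ alone. Now
\begin{equation}\label{separate}
\dd f=\frac{\eta\,\dd u+\xi\,\dd v}{q^2}
=\frac{\xi\eta}{q^2}\,\dd(\varphi+\psi),\qquad\text{where}\quad
\varphi=\int\frac{\dd u}{\xi(u)},\quad \psi=\int\frac{\dd v}{\eta(v)},
\end{equation}
so we have a $3$-web.

Conversely, let the level curves of $w$ be $\varphi(u)+\psi(v)=\tau$, with
$\varphi(0)=\psi(0)=0$. They are the graphs of the maps
$g_\tau(u)=\psi^{-1}(\tau-\varphi(u))$. The fractional-linear maps
\[
h_\tau=g_\tau\circ g_0^{-1}:\quad v\mapsto\psi^{-1}(\psi(v)+\tau)
\]
satisfy $h_\sigma\circ h_\tau=h_{\sigma+\tau}$ for small $\sigma,\tau$, so they
commute. Let $G_\tau$ be a matrix of $g_\tau$, put $H_\tau=G_\tau G_0^{-1}$, and
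fix a small $\sigma\ne0$. Since $h_\sigma\circ h_\sigma=h_{2\sigma}$ is not the
identity, $H_\sigma$ is neither scalar nor traceless. The matrix
$H_\tau H_\sigma H_\tau^{-1}$ is a multiple of $H_\sigma$ with the same trace, so
it equals $H_\sigma$. But a matrix commuting with the nonscalar $2\times2$ matrix
$H_\sigma$ is a linear combination of $I$ and $H_\sigma$. Hence every $G_\tau$ is
a linear combination of $G_0$ and $G_\sigma$, and the equations lie in a pencil.
\end{proof}

We can now decide which triples of circle families are webs.

\begin{thm}[\citealp{pss}]\label{thm-main}
Take three distinct circle families on a nontrivial irreducible Darboux cyclide.
If two of them are paired and nonspecial and the third is non-single, they form a
$3$-web nowhere. Otherwise they form a $3$-web near every crossing point. The
resulting webs are of five types:
\begin{enumerate}
\item[(i)] Type~1: three non-single families, no two of them paired. This type
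occurs exactly on the cyclides with six families, and each of these carries eight
$3$-webs.
\item[(ii)] Type~2: two special paired families and a further non-single family.
The cyclide is then a one-sheet hyperboloid, up to an inversion.
\item[(iii)] Type~3: a single family and two paired families.
\item[(iv)] Type~4: a single family and two non-single families not paired with
each other.
\item[(v)] Type~5: two single families and a non-single one. The cyclide is then a
Dupin ring cyclide, i.e., a M\"obius image of a ring torus, and the web consists
of its curvature lines and one family of Villarceau circles.
\end{enumerate}
\end{thm}

\begin{proof}
We work near a crossing point, in the coordinates of
Section~\ref{ssec:coordinates}. The plan is to find bilinear equations for the
third family and to apply Lemma~\ref{lem-pencil}.

\smallskip\noindent
\textit{Case 1: no two of the families are paired.} They come from three different
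cones. By Proposition~\ref{prop-cones}(a), the point with coordinates $(u,v)$ is
the unique solution of the four linear equations \eqref{planes} of the first two
families. By Cramer's rule it depends rationally on $u,v$, and hence so does $w$.
Write $w=p/q$ with coprime polynomials $p,q\in\R[u,v]$.

On a circle $v=\mathrm{const}$, both $u$ and $w$ are projective parameters by
Proposition~\ref{prop-cones}(b), so $w$ is a fractional-linear function of $u$.
For all but finitely many fixed values of $v$, the polynomials $p,q$ stay coprime
and keep their degrees in $u$. These degrees are therefore at most $1$. The same
holds with $u$ and $v$ exchanged. Thus $p,q$ are bilinear, the equations $p-wq=0$
of the third family lie in a pencil, and we have a $3$-web.

\smallskip\noindent
\textit{Case 2: two families, say the first two, are paired.} Let $ad-bc$ be their
cone and $V$ its vertex. The equations of its two systems of planes give
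\[
(a:b:c:d)=(uv:v:u:1).
\]
The forms $a,b,c,d$ are a basis of the linear forms vanishing at $V$. So division
by $d$ is a linear isomorphism from these forms to the bilinear polynomials. To
find the equation of a circle, we thus need a nonzero linear form vanishing on its
plane and at $V$.

Let $N=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ be the
matrix of the third family, whose planes are $a'-wb'=c'-wd'=0$. Different cones
have no common vertex, so $N(V)\ne0$. Their forms differ by a nonzero multiple of
$J$, so $\det N(V)=0$ if and only if $V\in\Sigma$.

If the pair is special, $N(V)$ has rank one, and by row operations we achieve
$c'(V)=d'(V)=0$. The required forms are then $c'-wd'$. They lie in a pencil, and
we have a $3$-web.

If the pair is nonspecial, by row operations we achieve $N(V)=I$. The required
forms are then
\[
w(a'-wb')+(c'-wd')=c'+w(a'-d')-w^2b'.
\]
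As $w$ runs through any interval, they span the same space as $c'$, $a'-d'$, $b'$.
These three forms vanish at $V$ while $d'$ does not, so this space has codimension
one in the span of the entries of $N$. Its dimension is therefore $2$ if the third
family is single, and $3$ otherwise. By Lemma~\ref{lem-pencil} we have a $3$-web
in the former case and not in the latter.

\smallskip
This decides all triples. Sorting the webs by their number of single families
gives the list (i)--(v), provided that three single families cannot occur. It
remains to check this and to identify the cyclides in (i), (ii) and (v).

\smallskip\noindent
\textit{The cyclides of type 1.} Here three cones have signature $(2,2)$. Below
the smallest real root of $\det(A-tJ)$, the form $Q_t$ has the signature $(4,1)$
of $J$. By continuity it has at most one negative square at that root. Similarly,
it has at most one positive square at the largest root. So the two extreme roots
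give two more cones, and all five kernels have dimension one. The extreme cones
have rank $4$ but not signature $(2,2)$, so they give no circles, and there are
exactly six families. The five vertices form a $J$-orthogonal basis, so none lies
on $\Sigma$ and no pair is special. The webs are thus the $2^3=8$ choices of one
family from each pair. Conversely, if a cyclide has $m$ pairs and $n$ single
families, then $m+2n\le5$ by the independence of the kernels. Hence $2m+n=6$
forces $m=3$.

\smallskip\noindent
\textit{The cyclides of type 2.} Send the vertex $V\in\Sigma$ of the special pair
to $\infty$ by an inversion, if it is not there already. Then $a,b,c,d$ become a
basis of the affine functions on $\R^3$. So $D:\ ad-bc=0$ is a doubly ruled
quadric, that is, a one-sheet hyperboloid or a hyperbolic paraboloid. Only one
plane of the third family passes through $V$, so $D$ contains Euclidean circles.
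This rules out the paraboloid, which contains no ellipse.

\smallskip\noindent
\textit{The cyclides of type 5.} Let $Q_{t_1},Q_{t_2}$ give single families, and
let $Q_{t_3}$ give any third family. The kernels $K_1,K_2,K_3$ are independent, so
their dimensions are $2,2,1$. In particular, the third family is not single. We
have the $J$-orthogonal decomposition $\R^5=K_1\oplus K_2\oplus K_3$, and with
$J_i=J|_{K_i}$,
\[
J=J_1+J_2+J_3,\qquad Q_{t_3}=(t_1-t_3)J_1+(t_2-t_3)J_2.
\]
As $J$ has only one negative square, one of $J_1,J_2$ is positive definite. As
$Q_{t_3}$ has signature $(2,2)$, the other is definite too, hence positive, and
the two coefficients have opposite signs. After a M\"obius transformation, $D$ is
therefore given in the coordinates $x_i=X_i/X_5$ by
\[
x_1^2+x_2^2=r^2,\qquad x_3^2+x_4^2=1-r^2,\qquad 0<r<1.
\]
In $\R^3$ this is the ring torus $\bigl(\sqrt{x^2+y^2}-1/r\bigr)^2+z^2=1/r^2-1$.
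The single families $(x_1,x_2)=\mathrm{const}$ and $(x_3,x_4)=\mathrm{const}$ are
its meridians and parallels. These are its curvature lines, a property preserved
by M\"obius transformations. There is no fourth cone, so the Villarceau circles
are the two families of $Q_{t_3}$.
\end{proof}

\begin{exmp}
All five types occur. For $A=\alpha_1X_1^2+\dots+\alpha_4X_4^2$ we have
$Q_t=\operatorname{diag}(\alpha_1-t,\dots,\alpha_4-t,t)$. The choice
$(-2,-1,1,2)$ of \citet{pss} gives pairs at $t=-1,0,1$, and so type~1. The choice
$(-1,-1,1,2)$ gives a single family at $t=-1$ and pairs at $t=0,1$, and so types~3
and~4. A ring torus gives type~5. For type~2, take the rulings of the hyperboloid
$x^2+2y^2-z^2=1$ together with a family obtained by writing its equation as
$(|\xw|^2-1)\cdot1-(\sqrt2z-y)(\sqrt2z+y)=0$.
\end{exmp}

\begin{rem}
The proof gives discrete webs in closed form. The polynomials $\xi,\eta$ in
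\eqref{separate} have degree at most $2$, so $\varphi$ and $\psi$ are logarithms,
arctangents or fractional-linear functions. The circles on which $\varphi$, $\psi$
or $\varphi+\psi$ is an integer multiple of a fixed small step form a triangular
grid on a patch of the cyclide.
\end{rem}

\section{Related results and remaining questions}\label{sec:open}

Two comments place the theorem within the general problem of webs from circles.
\begin{itemize}
\item By \citet{lubbes-circles}, a surface in $\R^3$ with at least three circles
through a general point is a plane, a sphere or a Darboux cyclide. So only the
plane and the sphere lie outside the scope of Theorem~\ref{thm-main}.
\item For these two surfaces the classification was asked for by \citet{blaschke}
and is, as far as we know, still open; see \citet{nilov} and \citet{agafonov}. Our
argument does not carry over directly. Transversal circles on a sphere meet twice,
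so Proposition~\ref{prop-cones} has no general analogue there.
\end{itemize}

\end{document}
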